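\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Luo--Xu Bound for Generalized Short Monochromatic Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Xu, extending a theorem of Janzer and Yip, proved that in any $k$-edge-coloring of $K_{r^k+1}$ some color contains a subgraph of diameter $O(k^{3/2}r^{k/2}\log r)$ that is not $r$-colorable. We give a short self-contained proof, in which the Lov\'asz theta function and Chebyshev polynomials are replaced by an explicit family of vectors and a sum of squares.
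\end{abstract}

\maketitle

\section{Introduction}

The edges of $K_{2^k}$ can be split into $k$ bipartite graphs, but those of $K_{2^k+1}$ cannot. Indeed, $k$ bipartitions cut the vertex set into at most $2^k$ cells, and an edge inside a cell belongs to none of the $k$ graphs. This argument produces a monochromatic odd cycle without controlling its length, which leads to the following question.

\begin{problem}[Erd\H{o}s--Graham~\cite{EG}]\label{prob:EG}
Estimate the least $L(k)$ for which a monochromatic odd cycle of length at most $L(k)$ appears in every $k$-edge-coloring of $K_{2^k+1}$.
\end{problem}

Day and Johnson~\cite{DJ} showed that $L(k)\ge 2^{\Omega(\sqrt{\log k})}$. In the other direction, Gir\~ao and Hunter~\cite{GH} proved that $L(k)\le (2^k+1)/k^{1-o(1)}$, and Janzer and Yip~\cite{JY} obtained the exponentially smaller bound $L(k)=O(k^{3/2}2^{k/2})$.

Prompted by a question of Alon, Luo and Xu~\cite{LX} considered the analogous problem for larger chromatic numbers, with diameter in the role of cycle length.

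\begin{problem}[\cite{LX}]\label{prob:LX}
Estimate the least $L_r(k)$ for which a monochromatic subgraph of diameter at most $L_r(k)$ and chromatic number greater than $r$ appears in every $k$-edge-coloring of $K_{r^k+1}$.
\end{problem}

They extended the Day--Johnson lower bound to every $r$. Their main theorem, which we reprove here, extends the Janzer--Yip upper bound.

\begin{theorem}[Luo--Xu~\cite{LX}]\label{thm:ub}
The bound $L_r(k)=O(k^{3/2}r^{k/2}\log r)$ holds uniformly over all integers $r\ge 2$ and $k\ge 1$.
\end{theorem}

This is the case $\delta=r^{-k}$ of their more general result, which we prove with an explicit constant.

\begin{theorem}[Luo--Xu~\cite{LX}]\label{thm:gen}
Suppose that $r\ge 2$, $k\ge 1$ and $n=(1+\delta)r^k$ are integers, where $0<\delta\le 1$. However the edges of $K_n$ are colored with $k$ colors, some monochromatic subgraph has chromatic number greater than $r$ and diameter at most $14\,k^{3/2}\delta^{-1/2}\log_2 r$.
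\end{theorem}

The proofs in~\cite{JY,LX} bound the Lov\'asz theta function of the complement of each color class and multiply these bounds. They use semidefinite duality, in the form of Lov\'asz's eigenvalue characterization of the theta function~\cite{Lov}, and then control the eigenvalue through the trace of a Chebyshev polynomial of a matrix. The theta function asks for vectors whose inner products take an exact value on every edge. Our observation is that \emph{approximate} values suffice, provided that all inner products obey a one-sided bound. Such vectors can be written down directly from proper colorings of balls. The resulting proof needs no duality, eigenvalues or polynomial approximation, and it relies on no outside result beyond the Cauchy--Schwarz, triangle and Bernoulli inequalities.

Several of the ingredients are borrowed. The plan of treating the colors separately and then multiplying is that of~\cite{JY,LX}, and the use of tensor products for this goes back to Lov\'asz~\cite{Lov}. Comparing a positive semidefinite double sum with its diagonal is the idea behind Delsarte's bound~\cite{Del}. Encoding colors by the vertices of a simplex is standard in the theory of vector colorings~\cite{KMS}, and Banks and Trevisan~\cite{BT} built vector colorings of graphs of large girth from locally supported vectors. Gluing local maps into Hilbert space by slowly varying weights is a familiar device in coarse geometry; see Dadarlat and Guentner~\cite[Section~3]{DG}.

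Section~\ref{sec:prelims} fixes notation, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:remarks} comments on its limits.

\section{Preliminaries}\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$, and all norms are Euclidean. In a graph $G$, the \emph{ball} $B(v,\rho)$ is the subgraph induced by the vertices $x$ with $\dist(v,x)\le\rho$, where vertices in different components are at distance $\infty$. A shortest path from $v$ to a vertex of the ball stays inside the ball, so $B(v,\rho)$ has diameter at most $2\rho$.

\subsection{Vector representations}
Let $e_1,\dots,e_r$ be the standard basis of $\R^r$, and put $s_a=\sqrt r\,\bigl(e_a-\frac1r(e_1+\dots+e_r)\bigr)$ for $a\in[r]$. Then
\begin{equation}\label{eq:simplex}
\ip{s_a}{s_b}=\begin{cases} r-1&\text{if } a=b,\\ -1&\text{if } a\ne b.\end{cases}
\end{equation}

\begin{definition}
An \emph{$(r,\eta)$-representation} of a graph $G$ is a map $u$ from $V(G)$ to a Euclidean space such that
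\begin{enumerate}
\item[(i)] $-1\le \ip{u(x)}{u(y)}\le r-1$ for all vertices $x,y$, not necessarily distinct;
\item[(ii)] $\ip{u(x)}{u(y)}\le -1+\eta$ for every edge $xy$.
\end{enumerate}
\end{definition}

For example, a proper coloring $c\colon V(G)\to[r]$ gives the $(r,0)$-representation $u(x)=s_{c(x)}$.

\subsection{Tensor products}
The coordinates of $\bigotimes_{j\in J}z_j$ are all the products formed by taking one coordinate from each vector $z_j$; for $J=\emptyset$ the tensor product is the number $1$. The distributive law gives
\begin{equation}\label{eq:tensor}
\Bigl\langle\bigotimes_{j\in J}z_j,\ \bigotimes_{j\in J}z'_j\Bigr\rangle=\prod_{j\in J}\ip{z_j}{z'_j}.
\end{equation}

\section{Proof of Theorems~\ref{thm:ub} and~\ref{thm:gen}}\label{sec:proof}

There are two lemmas. The first is a robust form of the fact that $K_n$ splits into $k$ graphs of chromatic number at most $r$ only if $n\le r^k$.

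\begin{lemma}\label{lem:count}
Let $0\le\eta\le 1/k$. If $K_n$ has a $k$-edge-coloring in which every color class, viewed as a spanning subgraph, has an $(r,\eta)$-representation, then $(1-k\eta)\,n\le r^k$.
\end{lemma}

\begin{proof}
Let $u_i$ be the representation of color $i$, and put $a_i(x,y)=1+\ip{u_i(x)}{u_i(y)}$. Thus $0\le a_i(x,y)\le r$ always, and $a_i(x,y)\le\eta$ when $xy$ has color $i$. For $I\subseteq[k]$, consider the following sum over all ordered pairs of vertices, which we expand using~\eqref{eq:tensor}:
\[
S_I:=\sum_{x,y}\prod_{i\in I}a_i(x,y)
=\sum_{J\subseteq I}\sum_{x,y}\prod_{j\in J}\ip{u_j(x)}{u_j(y)}
=\sum_{J\subseteq I}\Bigl\|\sum_x\bigotimes_{j\in J}u_j(x)\Bigr\|^2.
\]
The last expression shows that $S_I\le S_{[k]}$ for every $I$. In particular, $n^2=S_\emptyset\le S_{[k]}$.

Now split the sum defining $S_{[k]}$ according to the pair $(x,y)$. The pairs with $x=y$ contribute at most $nr^k$. Since all factors are nonnegative, the pairs of color $i$ contribute at most $\eta S_{[k]\setminus\{i\}}\le\eta S_{[k]}$. Hence $S_{[k]}\le nr^k+k\eta S_{[k]}$, and therefore
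\[
(1-k\eta)\,n^2\le(1-k\eta)\,S_{[k]}\le nr^k.\qedhere
\]
\end{proof}

The second lemma builds a representation from proper colorings of balls. Each vertex $x$ records its color in every nearby ball, with a weight that decreases with the distance from $x$ to the center.

\begin{lemma}\label{lem:glue}
Let $G$ be a graph on $n\ge3$ vertices, let $\eps>0$, and let $\rho$ be an integer with $(1+\eps)^\rho\ge n$. If $B(v,\rho)$ is $r$-colorable for every vertex $v$, then $G$ has an $(r,2\eps^2)$-representation.
\end{lemma}

\begin{proof}
Write $V=V(G)$. For each $v\in V$, choose a map $c_v\colon V\to[r]$ that properly colors $B(v,\rho)$. For each $x\in V$, define $w_x\in\R^V$ by
\[
w_x(v)=(1+\eps)^{\max\{\rho-\dist(v,x),\,0\}}-1.
\]
Then $w_x(v)\ge0$, with equality if $x\notin B(v,\rho)$, and $\|w_x\|\ge w_x(x)\ge n-1\ge\sqrt n$. Let $u(x)\in\R^{rn}$ be the concatenation, over $v\in V$, of the vectors $\frac{w_x(v)}{\|w_x\|}\,s_{c_v(x)}$. Then
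\begin{equation}\label{eq:ip}
\ip{u(x)}{u(y)}=\sum_{v\in V}\frac{w_x(v)\,w_y(v)}{\|w_x\|\,\|w_y\|}\,\ip{s_{c_v(x)}}{s_{c_v(y)}}.
\end{equation}
The fractions in~\eqref{eq:ip} are nonnegative, and by Cauchy--Schwarz their sum is at most $1$. So (i) follows from~\eqref{eq:simplex}.

For (ii), let $xy$ be an edge. The exponents in $w_x(v)$ and $w_y(v)$ differ by at most $1$, so $|w_x(v)-w_y(v)|\le\eps\,(w_x(v)+1)$ for every $v$. By the triangle inequality,
\[
\|w_x-w_y\|\le\eps\bigl(\|w_x\|+\sqrt n\bigr)\le2\eps\|w_x\|,
\]
and symmetrically $\|w_x-w_y\|\le2\eps\|w_y\|$. If $w_x(v)w_y(v)\ne0$, then both $x$ and $y$ lie in $B(v,\rho)$, so $c_v(x)\ne c_v(y)$. Thus~\eqref{eq:simplex} and~\eqref{eq:ip} give
\[
\ip{u(x)}{u(y)}=-\frac{\ip{w_x}{w_y}}{\|w_x\|\,\|w_y\|}
=\frac{\|w_x-w_y\|^2-\|w_x\|^2-\|w_y\|^2}{2\,\|w_x\|\,\|w_y\|}\le2\eps^2-1.\qedhere
\]
\end{proof}

It remains to choose the parameters.

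\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Take $\eps=\frac13\sqrt{\delta/k}$ and $\rho=\lceil\eps^{-1}\log_2n\rceil$. Bernoulli's inequality gives $(1+\eps)^{1/\eps}\ge2$, so $(1+\eps)^\rho\ge n$. Also $n\ge r^k+1\ge3$. If every ball of radius $\rho$ in every color class were $r$-colorable, then Lemmas~\ref{lem:glue} and~\ref{lem:count}, with $\eta=2\eps^2=2\delta/(9k)$, would give
\[
\Bigl(1-\frac{2\delta}9\Bigr)(1+\delta)\le1,
\]
which is false for $0<\delta\le1$. So some ball of radius $\rho$ in some color class has chromatic number greater than $r$. As $\log_2n\le 1+k\log_2 r\le2k\log_2r$, its diameter is at most
\[
2\rho\le6\sqrt{k/\delta}\,\log_2n+2\le14\,k^{3/2}\delta^{-1/2}\log_2r.\qedhere
\]
\end{proof}

Setting $\delta=r^{-k}$ gives $L_r(k)\le14\,k^{3/2}r^{k/2}\log_2r$, which proves Theorem~\ref{thm:ub}.

\section{Concluding remarks}\label{sec:remarks}

A non-bipartite ball of radius $\rho$ contains an odd cycle of length at most $2\rho+1$. The case $r=2$ is therefore also an elementary proof of the Janzer--Yip bound for Problem~\ref{prob:EG}, up to the constant factor.

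The exponent in $\delta^{-1/2}$ has a simple source: the weight vectors of adjacent vertices make an angle of $O(\eps)$, so the cosine of that angle is $1-O(\eps^2)$. This replaces the Chebyshev estimate of~\cite{JY,LX}. The ball-growing argument of Axenovich, Cames van Batenburg, Janzer, Michel and Rundstr\"om~\cite[Lemma~2.1]{ACJMR} gives a non-$r$-colorable ball of radius $O(1+\delta^{-1}k\log k)$. That is stronger than Theorem~\ref{thm:gen} when $k$ is large and $\delta$ is not too small, but it loses the square root needed for Problem~\ref{prob:LX}.

For $r=2$, the quadratic gain in Lemma~\ref{lem:glue} cannot be improved to a higher power. In a $(2,\eta)$-representation of an odd cycle $C_g$, every edge $xy$ satisfies $\|u(x)+u(y)\|\le\sqrt{2\eta}$ and $\|u(x)\|\ge1-\eta$. The alternating sum of the vectors $u(x)+u(y)$ around the cycle is twice the vector of the starting vertex. Hence $2(1-\eta)\le g\sqrt{2\eta}$, so $\eta=\Omega(g^{-2})$, although all balls of radius $(g-3)/2$ are bipartite. This is the obstruction that Janzer and Yip identify for the theta function in~\cite[Section~3]{JY}.

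\end{document}
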